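\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\overline W_{\!\varepsilon}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\large\bf On desingularization, uniqueness and stability\\ of steady vortices for the lake equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We desingularize a steady point vortex for the lake equations with a nondecreasing vorticity function of arbitrary growth, which may have jumps. The circulation is subject to an explicit bound, which is void for subexponential functions and optimal for $(e^s-1)_+$. The diameter of the core is comparable to the concentration parameter even when the core approaches the shore. For a smooth lake with nondegenerate deepest points, interior or not, we show that the kinetic energy has at most one maximizer near each such point in a concentrated rearrangement class with any nonnegative, bounded, compactly supported profile. In these lakes the vortices of Cao, Zhan and Zou are therefore nonlinearly stable. Their stability was previously known only under an unverified isolation hypothesis.

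\textbf{Keywords:} Lake equations; Desingularization; Rearrangements; Uniqueness; Nonlinear stability
\end{abstract}

\section{Introduction}

The lake equations govern the depth-averaged velocity $\mathbf v$ of an ideal fluid in a basin with surface $D\subset\R^2$ and depth $b$ (see \cite{CHL}):
\begin{equation}\label{lake}
\dv(b\mathbf v)=0,\quad \partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla P\quad\text{in }D,\qquad b\mathbf v\cdot\mathbf n=0\quad\text{on }\partial D .
\end{equation}
Here $\mathbf n$ is the outer normal. Constant depth gives the planar Euler equations, and $b=x_1$ gives axisymmetric flow without swirl. The potential vorticity $\zeta=b^{-1}\operatorname{curl}\mathbf v$ and the stream function $\psi$ satisfy
\begin{equation}\label{vort}
\partial_t\zeta+\mathbf v\cdot\nabla\zeta=0,\qquad \mathbf v=b^{-1}(\partial_2\psi,-\partial_1\psi),\qquad \mathcal L\psi:=-\frac1b\dv\frac{\nabla\psi}b=\zeta .
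\end{equation}
A flow is steady when $\zeta$ is a function of $\psi$. Let $m$ be Lebesgue measure and $d\nu=b\,dm$. Desingularizing a vortex of circulation $\kappa>0$ means finding solutions of
\begin{equation}\label{eq}
\mathcal L\psi=\zeta=\e^{-2}f(\psi),\qquad \int_D\zeta\,d\nu=\kappa,
\end{equation}
whose vorticity concentrates at a point as $\e\to0$.

De Valeriola and Van Schaftingen \cite{DV} and Cao and Liu \cite{CL} treated $f(s)=s_+^p$, $p>1$, without prescribing the circulation exactly. Dekeyser \cite{De1,De2} prescribed the distribution function of $\zeta$ instead of $f$. Cao, Zhan and Zou \cite{CZZ} solved \eqref{eq} for continuous $f$ which vanish on $(-\infty,0]$, increase strictly on $(0,\infty)$ and satisfy
\begin{equation}\label{old}
\int_0^sf\le\vartheta_0\,sf(s)\ \text{ for some }\vartheta_0<1,\qquad \lim_{s\to\infty}f(s)e^{-\tau s}=0\ \text{ for all }\tau>0 .
\end{equation}
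Related solutions of perturbation type are given in \cite{CWaZo}. We drop continuity, strict monotonicity and both conditions in \eqref{old}. Our assumption is
\begin{itemize}
\item[(F)] $f:\R\to\R$ is nondecreasing, $f=0$ on $(-\infty,0]$ and $f>0$ on $(0,\infty)$. At its jumps $f$ is normalized to be left-continuous.
\end{itemize}
The admissible circulations are described by the number
\[
\sigma(f):=\sup_{0<s_1<s_2}\frac{s_2-s_1}{4+\ln\big(f(s_2)/f(s_1)\big)}\in(0,\infty].
\]

We work in the setting of \cite{CZZ}. The domain $D$ is bounded, simply connected and Lipschitz, and $b\in C^\alpha(\overline D)\cap C^1(D)$ is positive in $D$, with $0<\alpha<1$. Let $H(D)$ be the completion of $C_c^\infty(D)$ for $\|u\|_H^2=\int b^{-1}|\nabla u|^2dm$. We write $\K\zeta\in H(D)$ for the weak solution of $\mathcal L\psi=\zeta$, and $E(\zeta)=\frac12\int\zeta\K\zeta\,d\nu$ for the kinetic energy. Rearrangements of functions on $D$ are taken with respect to $\nu$. Let $G$ be the Dirichlet Green function of $-\Delta$ in $D$, and put
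\[
N(x)=-\frac1{2\pi}\ln|x|,\qquad h(x,y)=G(x,y)-N(x-y).
\]

\begin{definition}[\cite{De2,CZZ}]
The lake $(D,b)$ is \emph{continuous} if $\K\zeta(x)=\int_DK(x,y)\zeta(y)\,d\nu(y)$, where $K(x,y)=b(x)G(x,y)+R(x,y)$ and $R$ is bounded and continuous on $D\times D$.
\end{definition}

Set $\beta=\max_{\overline D}b$, $\mathcal S=\{x\in\overline D:b(x)=\beta\}$, $d(x)=\operatorname{dist}(x,\partial D)$, $L=\ln\frac1\e$ and
\[
W_\e(x)=\frac{b(x)}{2\pi}\ln_+\frac{d(x)}\e,\qquad \W=\max_{\overline D}W_\e .
\]
The \emph{center} of a vorticity $\zeta$ is $\int x\zeta\,dm/\int\zeta\,dm$. Our first result is the following.

\begin{theorem}\label{T1}
Let $(D,b)$ be a continuous lake, let $f$ satisfy {\rm(F)}, and let
\begin{equation}\label{circ}
0<\kappa\beta<8\pi\sigma(f).
\end{equation}
For all small $\e>0$ there is a solution $(\psi^\e,\zeta^\e)$ of \eqref{eq}, with $\psi^\e\in W^{2,p}_{\rm loc}(D)$ for all $p<\infty$, which has the following properties. The constant $C$ does not depend on $\e$.
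\begin{itemize}
\item[(i)] $\zeta^\e$ maximizes $E$ among its rearrangements.
\item[(ii)] $\psi^\e=\K\zeta^\e-\mu^\e\le C$, where $\mu^\e=\kappa\W+O(1)$ is a constant.
\item[(iii)] $C^{-1}\e\le\diam(\supp\zeta^\e)\le C\e$, and $W_\e\ge\W-C$ on $\supp\zeta^\e$. In particular $\supp\zeta^\e$ shrinks to $\mathcal S$.
\item[(iv)] Let $X^\e$ be the center of $\zeta^\e$. Every sequence $\e\to0$ has a subsequence along which
\[
\psi^\e(X^\e+\e\,\cdot)\to U\ \text{ locally uniformly},\qquad \e^2\zeta^\e(X^\e+\e\,\cdot)\to f(U)\ \text{ in }L^p(\R^2),\ 1\le p<\infty .
\]
The function $U$ is radial, strictly decreasing in $|x|$, and solves $-\Delta U=\beta^2f(U)$.
\end{itemize}
For $f(s)=(e^s-1)_+$, condition \eqref{circ} reads $\kappa\beta<8\pi$, and it is necessary for the existence of solutions satisfying {\rm(ii)} and {\rm(iii)}.
\end{theorem}

If $\liminf_{s\to\infty}s^{-1}\ln f(s)=0$, then $\sigma(f)=\infty$ and every $\kappa$ is allowed. This covers all the functions in \cite{CZZ}, and also bounded, logarithmic and discontinuous ones. Small circulations are allowed however fast $f$ grows. The value $8\pi$ is familiar from the mean field equation \cite{CLMP}. We do not claim that \eqref{circ} is optimal for every $f$.

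If $\mathcal S\cap D\ne\emptyset$, then $\W=\frac\beta{2\pi}L+O(1)$ and (iii) keeps the core away from $\partial D$, so we recover \cite[Theorem 1.3]{CZZ}. If $\mathcal S\subset\partial D$, \cite[Theorem 1.4]{CZZ} gives the diameter $\e^{1+o(1)}$, refined to $O(\e L^{2/\alpha})$ in a remark there, and gives $\mu^\e$ up to $O(\ln L)$. Theorem \ref{T1} removes both losses.

We turn to stability. By a criterion of Burton \cite{Bu3}, adapted to lakes in \cite{CZZ}, a strict local maximizer of $E$ on a rearrangement class is nonlinearly stable. Whether the vortices of \cite{CZZ} are strict local maximizers was left open there. We answer this for the following lakes.

\begin{definition}
The lake is \emph{nondegenerate} if $\partial D$ is of class $C^\infty$, $b\in C^\infty(\overline D)$, $\min b>0$, and either every $x_0\in\mathcal S$ satisfies one of
\begin{itemize}
\item[(N1)] $x_0\in D$ and $D^2b(x_0)$ is negative definite,
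\item[(N2)] $x_0\in\partial D$, $\partial_{\mathbf n}b(x_0)>0$, and the second arclength derivative of $b|_{\partial D}$ is negative at $x_0$,
\end{itemize}
or else
\begin{itemize}
\item[(N3)] $b$ is constant and all global maximum points of $x\mapsto h(x,x)$ are nondegenerate.
\end{itemize}
We denote by $\mathcal Z$ the set of these maximum points in case {\rm(N3)}, and put $\mathcal Z=\mathcal S$ otherwise.
\end{definition}

The set $\mathcal Z$ is finite, and such lakes are continuous by Lemma \ref{green} below. A \emph{profile} is a bounded, compactly supported, radially nonincreasing function $\rho\ge0$ on $\R^2$ with $\int\rho\,dm=\kappa$. It defines the rearrangement classes
\[
\mathcal R_\e(\rho)=\big\{\zeta\ge0:\ \nu(\{\e^2\zeta>s\})=\e^2m(\{\rho>s\})\text{ for all }s>0\big\}.
\]

\begin{theorem}\label{T2}
Let $(D,b)$ be nondegenerate and let $\rho$ be any profile. Fix $\delta>0$ so that the closed discs $\overline{B_\delta(x_0)}$, $x_0\in\mathcal Z$, are disjoint. For all small $\e$ the following hold.
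\begin{itemize}
\item[(i)] Every maximizer of $E$ on $\mathcal R_\e(\rho)$ is supported in one of these discs, and each disc supports at most one maximizer. In particular the maximizer is unique if $\mathcal Z$ is a single point.
\item[(ii)] Let $X^\e$ be the center of a maximizer supported in $B_\delta(x_0)$. In cases {\rm(N1)} and {\rm(N2)} we have $|X^\e-x_0|\le C/L$. In case {\rm(N2)},
\[
d(X^\e)=\Big(\frac{\beta}{\partial_{\mathbf n}b(x_0)}+o(1)\Big)\frac1{\ln(1/\e)} .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
Let $(D,b)$ be nondegenerate. Let $\zeta^\e$ be either
\begin{itemize}
\item[(a)] a maximizer as in Theorem \ref{T2}, or
\item[(b)] a family of solutions of \eqref{eq} with properties {\rm(i)--(iv)} of Theorem \ref{T1}, where $f$ satisfies {\rm(F)} and is continuous on $(0,\infty)$.
\end{itemize}
In case {\rm(b)} the conclusions of Theorem \ref{T2} hold for the rearrangement class of $\zeta^\e$. In both cases $\zeta^\e$ is a stable steady state for all small $\e$. That is, given $1<p<\infty$ and $\eta>0$, there is $\eta'>0$ such that every bounded weak solution of \eqref{vort} with $\psi=\K\zeta$ satisfies
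\[
\|\zeta(0)-\zeta^\e\|_{L^p}<\eta'\quad\Longrightarrow\quad\|\zeta(t)-\zeta^\e\|_{L^p}<\eta\ \text{ for all }t\ge0 .
\]
\end{theorem}

Case (b) includes vortex patches and, in these lakes, all the solutions of \cite{CZZ}. Some nondegeneracy is needed for isolation: if $b$ is radial in a disc and $\mathcal S$ is a circle, rotations produce a continuum of maximizers. Our uniqueness statement concerns maximizers in a rearrangement class, not all solutions of \eqref{eq}.

The closest uniqueness results known to us concern special vorticity functions. For the planar Euler equations, local uniqueness was proved for patches by Cao, Guo, Peng and Yan \cite{CGPY} and for powers by Cao, Yu and Zou \cite{CYZ}. Stability of individual vortices was derived from local uniqueness in \cite{CW1,Wa}. Thin vortex rings with $f(s)=s_+^p$, $p\ge2$, are treated in \cite{CLQZZ}. Recently Cao, Wang and Wang \cite{CWW} proved, under assumptions on the domain, that energy-maximizing Euler patches of any given area are finite in number and hence stable. For general profiles one has the stability of sets of maximizers \cite{Wa} and the persistence of concentration for all time \cite{CW2}. As far as we know, Theorems \ref{T2} and \ref{T3} are new even for $b\equiv1$. In a smooth convex domain, (N3) holds and $\mathcal Z$ is a single point \cite{CF}. There the concentrated maximizer is unique and stable for every profile.

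Let us describe the proofs. For Theorem \ref{T1} we use the truncated variational problem of \cite{CWZ,CZZ} (see also \cite{BB}) and Turkington's concentration argument \cite{Tu}. We add two ingredients. The function $W_\e$ accounts for the shore up to a bounded error, and the truncation is removed with the sharp logarithmic Hardy--Littlewood--Sobolev inequality. For Theorem \ref{T2} we normalize the difference of two maximizers and pass to a linear problem, as in \cite{CGPY}. Here, however, the two vorticity functions are unknown, possibly different, and merely monotone, so the equation cannot be differentiated. We linearize each superlevel set separately instead. Translations are controlled by the concavity of the energy in coordinates that turn $\nu$ into Lebesgue measure.

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 2, 3 and 4. Throughout, $c$ and $C$ are positive constants independent of $\e$, and integrals with no indicated measure are taken with respect to $m$.

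\section{Proof of Theorem \ref{T1}}

For bounded, compactly supported $\xi\ge0$ on $\R^2$ let $Q(\xi)=\int\xi\,(N*\xi)$, and let $\xi^*$ be the symmetric decreasing rearrangement of $\xi$. We use two classical inequalities. The first is
\begin{equation}\label{riesz}
Q(\xi)\le Q(\xi^*),\quad\text{with equality only if $\xi$ is a translate of $\xi^*$.}
\end{equation}
This is \cite[Theorems 3.7 and 3.9]{LL}, applied to a positive, strictly decreasing kernel that differs from $N$ by a constant on a large disc. The second is the logarithmic Hardy--Littlewood--Sobolev inequality \cite{Be,CaL}, in the form
\begin{equation}\label{hls}
\tfrac12Q(\omega)\le\int\omega\ln\omega+8\pi(1-\ln8)\qquad\text{if }\omega\ge0,\ \int\omega=8\pi .
\end{equation}

\subsection{Variational problem}

Put $\tau=8\pi/(\kappa\beta)$ and $g(s)=\ln f(s)-\tau s$ for $s>0$. By \eqref{circ} there are $0<s_1<s_2$ with $g(s_2)<g(s_1)-4$. The function $g$ is lower semicontinuous, so it attains its minimum over $[s_1,s_2]$ at some $s_0$. Since $f$ is nondecreasing, $4<g(s_1)-g(s_0)\le\tau(s_0-s_1)$. Hence
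\begin{equation}\label{s0}
g(s_0)<g(s_1)-4,\qquad f(s_0-t/\tau)\ge f(s_0)e^{-t}\quad(0\le t\le4).
\end{equation}
Let $\Lambda=f(s_0)$, $f_0=\min\{f,\Lambda\}$, $F(s)=\int_0^sf_0$ and $F_*(r)=\sup_s(rs-F(s))$. For $0\le r\le\Lambda$ the supremum is attained in $[0,s_0]$. Thus $F_*$ is convex and Lipschitz on $[0,\Lambda]$, and $0\le F_*(r)\le s_0r$. We maximize
\[
\mathcal E(\zeta)=E(\zeta)-\mathcal F_\e(\zeta),\qquad \mathcal F_\e(\zeta)=\e^{-2}\int_DF_*(\e^2\zeta)\,d\nu,
\]
over $\mathcal A_\e=\{\zeta:0\le\zeta\le\Lambda\e^{-2},\ \int\zeta\,d\nu=\kappa\}$. On this set $0\le\mathcal F_\e\le s_0\kappa$.

\begin{lemma}\label{EL}
For small $\e$, $\mathcal E$ has a maximizer $\zeta^\e$ on $\mathcal A_\e$. It maximizes $E$ among its rearrangements. Moreover $\zeta^\e=\e^{-2}f_0(\psi^\e)$ a.e., where $\psi^\e=\K\zeta^\e-\mu^\e$ for some $\mu^\e\in\R$.
\end{lemma}

\begin{proof}
The set $\mathcal A_\e$ is weakly compact in $L^2(\nu)$, $E$ is weakly continuous on it, and $\mathcal F_\e$ is weakly lower semicontinuous. This gives a maximizer. The second assertion holds because $\mathcal A_\e$ and $\mathcal F_\e$ are invariant under rearrangement.

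Since $E$ is convex, $\zeta^\e$ also maximizes $\zeta\mapsto\int\zeta\K\zeta^\e d\nu-\mathcal F_\e(\zeta)$ on $\mathcal A_\e$. The function $\mu\mapsto\int f_0(\K\zeta^\e-\mu)\,d\nu$ decreases from $\Lambda\nu(D)$ to $0$. So there are $\mu^\e$ and $\zeta'\in\mathcal A_\e$ with
\[
f_0(\psi^\e)\le\e^2\zeta'\le f_0(\psi^\e+),
\]
where $f_0(s+)$ is the right limit. These inequalities say exactly that $r=\e^2\zeta'(x)$ maximizes $r\psi^\e(x)-F_*(r)$. Comparing $\zeta^\e$ with $\zeta'$, we see that $\zeta^\e$ satisfies them too, almost everywhere.

This proves the equation except where $\psi^\e$ equals one of the countably many jump points of $f_0$. Since $\psi^\e\in W^{2,p}_{\rm loc}$, we have $\zeta^\e=\mathcal L\psi^\e=0$ a.e.\ on each level set of $\psi^\e$. There $0\le f_0(\psi^\e)\le\e^2\zeta^\e=0$, so the equation holds as well.
\end{proof}

\subsection{Limiting behavior}

We begin with the kernel.

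\begin{lemma}\label{kernel}
For all $x\ne y$ in $D$,
\begin{equation}\label{K1}
\Big|K(x,y)-\frac{b(x)}{2\pi}\ln_+\frac{d(x)}{|x-y|}\Big|\le C .
\end{equation}
If $X=X_\e$ satisfies $b(X)\to\beta$ and $d(X)/\e\to\infty$, there are constants $c_\e$ such that, uniformly for bounded $x$ and $y$,
\begin{equation}\label{K2}
K(X+\e x,X+\e y)=c_\e+\beta N(x-y)+o(1)\big(1+|N(x-y)|\big).
\end{equation}
\end{lemma}

\begin{proof}
Comparison with $B_{d(x)}(x)$ gives $2\pi G(x,y)\ge\ln_+(d(x)/|x-y|)$. Let $\varphi$ map the unit disc conformally onto $D$ with $\varphi(0)=x$ and $\varphi(w)=y$, so that $2\pi G(x,y)=-\ln|w|$. By Koebe's theorems, $|x-y|\le4d(x)|w|/(1-|w|)^2$. Hence $|w|\ge\min\{\frac12,|x-y|/(16d(x))\}$, and \eqref{K1} follows.

By these bounds, $h=\frac1{2\pi}\ln d(X)+O(1)$ on $B_{d(X)/4}(X)^2$. As $h$ is harmonic in each variable, $|\nabla h|\le C/d(X)$ on $B_{d(X)/8}(X)^2$. Since $b$ is H\"older continuous, $b(x)G(x,y)$ has an expansion of the form \eqref{K2}. It remains to show that $R(x,y)=R(X,X)+o(1)$ for $x,y\in B_{C\e}(X)$.

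Let $r=\min\{d(X)/8,\sqrt\e\}$, so that $b\ge\beta/2$ on $B_r(X)$ and $r/\e\to\infty$. From $-\dv(b^{-1}\nabla K(x,\cdot))=\delta_x$ we get
\[
-\dv\big(b^{-1}\nabla R(x,\cdot)\big)=\dv\big((b(x)/b-1)\nabla G(x,\cdot)\big).
\]
The vector field on the right is $O(|x-\cdot|^{\alpha-1})$ in $B_r(X)$, hence bounded in $L^q(B_r(X))$ for some $q>2$. The interior H\"older estimate \cite[Theorem 8.24]{GT} gives $|R(x,y)-R(x,X)|\le C(\e/r)^\gamma$ for some $\gamma>0$. Also $R(x,X)-R(X,x)=(b(X)-b(x))G(x,X)=o(1)$, because $K$ is symmetric. Therefore
\[
R(x,y)=R(x,X)+o(1)=R(X,x)+o(1)=R(X,X)+o(1).\qedhere
\]
\end{proof}

Evaluating $W_\e$ at fixed points of $D$ shows that $\W=(\frac\beta{2\pi}+o(1))L$. Consequently
\begin{equation}\label{Wfact}
W_\e(x_\e)\ge\W-C\quad\Longrightarrow\quad b(x_\e)\to\beta\ \text{ and }\ d(x_\e)/\e\to\infty .
\end{equation}
Let $x_\e$ maximize $W_\e$. By \eqref{K1}, \eqref{Wfact} and the H\"older continuity of $b$, we have $K\ge\W-C'$ on $B_{C\e}(x_\e)^2$. Hence
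\begin{equation}\label{test}
E(\zeta)\ge\tfrac{\kappa^2}2(\W-C')\quad\text{if }\zeta\ge0,\ \int\zeta\,d\nu=\kappa,\ \supp\zeta\subset B_{C\e}(x_\e).
\end{equation}
The next lemma will be used in Section 3 as well.

\begin{lemma}\label{conc}
Suppose that $0\le\zeta\le C_0\e^{-2}$, $\int\zeta\,d\nu=\kappa$ and $E(\zeta)\ge\frac{\kappa^2}2\W-C_0$. Suppose also that, for some $\mu\in\R$,
\[
\K\zeta\ge\mu\ \text{ on }\supp\zeta,\qquad \nu(\{\K\zeta>\mu+1\})\le C_0\e^2 .
\]
Then for small $\e$, with $C$ depending only on $C_0$, $\kappa$ and the lake,
\[
|\mu-\kappa\W|\le C,\qquad \K\zeta\le\mu+C,\qquad W_\e\ge\W-C\ \text{ on }\supp\zeta,
\]
and $C^{-1}\e\le\diam(\supp\zeta)\le C\e$.
\end{lemma}

\begin{proof}
Since $\K\zeta\ge0$, the last hypothesis forces $\mu+1\ge0$. Thus $u=(\K\zeta-\mu-1)_+\in H(D)$. The Sobolev inequality $\|u\|_{L^2}\le C\|\nabla u\|_{L^1}$ gives
\[
\|u\|_H^2=\int\zeta u\,d\nu\le\frac C\e\int|\nabla u|\le\frac C\e\,\nu(\{u>0\})^{1/2}\|u\|_H\le C\|u\|_H .
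\]
So $2E(\zeta)\le\int\zeta u\,d\nu+\kappa(\mu+1)\le\kappa\mu+C$, and $\mu\ge\kappa\W-C$.

Next, $\int\ln_+(\e/|x-y|)\zeta(y)\,d\nu(y)\le C$, so \eqref{K1} gives $\K\zeta\le\kappa W_\e+C$ in $D$. Together with $\K\zeta\ge\mu$ on the support, this proves the first three conclusions.

Fix $T>1$ and let $x\in\supp\zeta$. By \eqref{Wfact}, $b(x)\ge\beta/2$ and $d(x)\ge T\e$ for small $\e$. Then \eqref{K1} yields
\[
\kappa\W-C\le\K\zeta(x)\le\kappa W_\e(x)+C-\frac{b(x)\ln T}{2\pi}\int_{|y-x|\ge T\e}\zeta\,d\nu,
\]
with $C$ independent of $T$. If $T$ is large, $B_{T\e}(x)$ carries more than half of the circulation. Any two such discs meet, so the diameter is at most $2T\e$. The lower bound follows from $\zeta\le C_0\e^{-2}$.
\end{proof}

Lemma \ref{conc} applies to $(\zeta^\e,\mu^\e)$. The energy bound follows by comparing $\zeta^\e$ with a patch in $\mathcal A_\e$ as in \eqref{test}, and $\nu(\{\psi^\e>1\})\le\kappa\e^2/f_0(1)$. Put $\xi^\e=\e^2\zeta^\e(X^\e+\e\,\cdot)$, extended by zero.

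\begin{lemma}\label{shape}
Every sequence $\e\to0$ has a subsequence along which $\psi^\e(X^\e+\e\,\cdot)\to U$ locally uniformly and $\xi^\e\to\xi=f_0(U)$ in $L^p$ for all $p<\infty$. The function $U$ is radial and strictly decreasing, and $U-\beta^2N*\xi$ is constant. Moreover $\xi$ maximizes
\[
I(\xi')=\frac{\beta^2}2Q(\xi')-\int F_*(\xi')
\]
among compactly supported $\xi'$ with $0\le\xi'\le\Lambda$ and $\int\xi'=\kappa/\beta$.
\end{lemma}

\begin{proof}
The functions $\xi^\e$ are uniformly bounded and supported in a fixed disc. We may assume $\xi^\e\rightharpoonup\xi$ weakly-$*$ in $L^\infty$, and then $\int\xi=\kappa/\beta$ and $\int x\xi=0$. By \eqref{K2},
\[
\psi^\e(X^\e+\e\,\cdot)=\beta^2N*\xi^\e+\kappa c_\e-\mu^\e+o(1),\qquad \mathcal E(\zeta^\e)=\tfrac{\kappa^2}2c_\e+\beta I(\xi^\e)+o(1).
\]
Since $0\le\psi^\e\le C$ on $\supp\zeta^\e$, the numbers $\kappa c_\e-\mu^\e$ are bounded. This gives the limit $U$ along a subsequence.

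Given a competitor $\xi'$, choose $\lambda_\e\to1$ so that $\e^{-2}\xi'((\cdot-X^\e)/(\lambda_\e\e))\in\mathcal A_\e$. At this function $\mathcal E$ equals $\frac{\kappa^2}2c_\e+\beta I(\xi')+o(1)$. Hence $I(\xi')\le\limsup I(\xi^\e)\le I(\xi)$. Taking $\xi'=\xi^*$ and using \eqref{riesz} and $\int x\xi=0$, we get $\xi=\xi^*$. So $U$ is radial and strictly decreasing, and its level sets are null. It follows that $\xi^\e\to f_0(U)$ a.e., and therefore in $L^p$.
\end{proof}

By symmetrization, $\int\xi\,x\cdot\nabla(N*\xi)=-\frac1{4\pi}(\int\xi)^2$. Also $\xi\nabla U=\nabla F(U)$, and $F(U)$ has compact support. Integrating by parts, we obtain the Pohozaev identity
\begin{equation}\label{poh}
\int F(U)=\frac{\kappa^2}{8\pi}.
\end{equation}
So far the truncation level could have been arbitrary. We now use \eqref{s0} to show that it is not reached.

\begin{lemma}\label{trunc}
Every limit $U$ in Lemma \ref{shape} satisfies $U(0)<s_0$.
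\end{lemma}

\begin{proof}
Let $g_0(s)=\ln f_0(s)-\tau s$, $\bar g=\sup_{s>0}g_0(s)$ and $\omega=\tau\beta^2\xi$. Then $\int\omega=8\pi$. From $F_*(\xi)=\xi U-F(U)$, \eqref{poh} and \eqref{hls},
\[
\tau^2\beta^2I(\xi)=\tfrac12Q(\omega)-\tau\int\omega U+8\pi\le\int_{\{U>0\}}\omega\,g_0(U)+8\pi\Big(\ln\frac{\tau\beta^2}8+2\Big).
\]
A circular patch of height $\lambda$ and mass $8\pi$ has $\frac12Q=8\pi(\frac12+\ln\frac\lambda8)$. For $s>0$ let $\xi'$ be the circular patch of height $f_0(s)$ and mass $\kappa/\beta$. Since $F_*(f_0(s))\le sf_0(s)$,
\[
\tau^2\beta^2I(\xi')\ge8\pi\Big(g_0(s)+\ln\frac{\tau\beta^2}8+\frac12\Big).
\]
As $I(\xi')\le I(\xi)$ for every $s$, we conclude that
\begin{equation}\label{12pi}
\int_{\{U>0\}}\omega\,\big(\bar g-g_0(U)\big)\le12\pi .
\end{equation}

Suppose that $U(0)\ge s_0$, and put $t=\tau\beta^2\Lambda|x|^2/4$. Since $U$ is radial and $-\Delta U\le\beta^2\Lambda$, we have $U\ge s_0-t/\tau$. For $t\le4$, \eqref{s0} gives
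\[
\xi\ge\Lambda e^{-t},\qquad g_0(U)\le g(s_0)+t\le\bar g-4+t .
\]
The integrand in \eqref{12pi} is nonnegative, and $\tau\beta^2\Lambda\,dm=4\pi\,dt$ on radial functions. The integral is therefore at least
\[
4\pi\int_0^4(4-t)e^{-t}\,dt=4\pi(3+e^{-4})>12\pi,
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
Outside $\supp\zeta^\e$ we have $\psi^\e\le0$. So Lemmas \ref{shape} and \ref{trunc} give $\max\psi^\e<s_0$ for small $\e$, and $f_0$ may be replaced by $f$. Properties (i)--(iv) now follow from Lemmas \ref{EL}, \ref{conc} and \ref{shape}, together with \eqref{Wfact}.

Let $f(s)=(e^s-1)_+$. Then $\ln(f(s_2)/f(s_1))\ge s_2-s_1$, so $\sigma(f)\le1$, and letting $s_2\to\infty$ gives $\sigma(f)=1$. Suppose that solutions satisfying (ii) and (iii) exist along a sequence $\e\to0$. The first paragraph of the proof of Lemma \ref{shape} and the continuity of $f$ give a limit $U=\beta^2N*f(U)+\text{const}$, where $f(U)$ has compact support and integral $\kappa/\beta$. Identity \eqref{poh} holds with $F=\int_0^sf$, and $F<f$ on $(0,\infty)$. Hence $\kappa^2/(8\pi)<\kappa/\beta$, that is, $\kappa\beta<8\pi$.
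\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section the lake is nondegenerate. With Theorem \ref{T3} in mind we let the profile vary. We fix a sequence $\e=\e_n\to0$ and profiles $\rho_n,\rho$, supported in a common disc, such that
\begin{equation}\label{prof}
\rho_n\to\rho\ \text{ in }L^1,\qquad M_n:=\|\rho_n\|_\infty\to M:=\|\rho\|_\infty .
\end{equation}
The index $n$ is usually omitted, and all statements are for large $n$.

\subsection{Variational problem}

The operator $\K$ is compact, symmetric and strictly positive. By Burton's theory \cite{Bu1,Bu2}, $E$ attains its maximum on $\mathcal R_\e(\rho_n)$, and every maximizer $\zeta$ is a nondecreasing function of $\K\zeta$. Also $\zeta=0$ a.e.\ on each level set of $\K\zeta$. Hence, for $0\le s<M_n$,
\begin{equation}\label{levels}
\{\e^2\zeta>s\}\ \text{ equals a set }\{\K\zeta>t\}\text{ up to a null set.}
\end{equation}
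Let $\zeta=\zeta_n$ be a sequence of maximizers.

\begin{lemma}\label{loc}
We have $\diam(\supp\zeta)\le C\e$. Along a subsequence the supports shrink to a point $x_0$, and every such point lies in $\mathcal Z$. In case {\rm(N2)}, $c\le L\,d(x)\le C$ on $\supp\zeta$.
\end{lemma}

\begin{proof}
By \eqref{test} and by \eqref{levels} with $s=0$, Lemma \ref{conc} applies. It gives the diameter bound and $x_0\in\mathcal S$. In case (N3) it also gives $x_0\in D$. Comparing $\zeta$ with its translates then shows that $h(x_0,x_0)\ge h(x,x)$ for all $x\in D$.

In case (N2), evaluating $W_\e$ at $x_0-\mathbf n/L$ gives $2\pi\W\ge\beta(L-\ln L)-C$. On the support we therefore have $\ln(d/\e)\ge L/2$. Near $x_0$ we have $b\le\beta-cd$. Hence, on the support,
\[
\beta(L-\ln L)-C\le2\pi W_\e\le\beta(L+\ln d)-\tfrac c2Ld .
\]
Thus $\beta\ln(Ld)-\frac c2Ld\ge-C$, which bounds $Ld$ from above and below.
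\end{proof}

We need to differentiate the energy twice with respect to the position of the vortex, close to the shore. The following expansion, based on Hadamard's parametrix, allows this. Expansions of lower order appear in \cite{DVS,HLM}.

\begin{lemma}\label{green}
We have $K=AG+S$, where $A\in C^\infty(\overline D\times\overline D)$, $A(x,x)=b(x)$, $S\in C^2(D\times D)$ and
\[
|S|+|DS|\le C,\qquad |D^2S(x,y)|\le Cd(y)^{-1/2}.
\]
If $b$ is constant, then $A=\beta$ and $S=0$. Moreover $|D^kh(x,y)|\le C_kd(y)^{-k}$ for $k\ge1$, and $h(x,x)-\frac1{2\pi}\ln d(x)$ is smooth near $\partial D$, up to the boundary.
\end{lemma}

\begin{proof}
A Riemann map $\Phi$ of $D$ onto the unit disc is a smooth diffeomorphism of the closures, and
\[
2\pi h(x,y)=\ln|1-\Phi(x)\overline{\Phi(y)}|-\ln\Big|\frac{\Phi(x)-\Phi(y)}{x-y}\Big| .
\]
The last term is smooth on $\overline D\times\overline D$, and $|1-\Phi(x)\overline{\Phi(y)}|$ is comparable to $\varrho:=|x-y|+d(y)$. Hence $|h|\le C(1+|\ln\varrho|)$ and $|D^kh|\le C_k\varrho^{-k}$. The assertions about $h$ follow.

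Write $K=\sqrt{b(x)b(y)}\,G_q$. Then $G_q$ is the Dirichlet Green function of $-\Delta+q$ with $q=\sqrt b\,\Delta(b^{-1/2})$. This operator is invertible because $\mathcal L$ is. Put $w=x-y$ and
\[
a(x,y)=1+|w|^2(V_0+V_1+V_2),
\]
where $V_j$ is a homogeneous polynomial of degree $j$ in $w$ with coefficients smooth in $y\in\overline D$. The map $V\mapsto\Delta(|w|^2V)$ is a bijection on homogeneous polynomials of each degree. So $V_0,V_1,V_2$ can be chosen successively to make $a_0:=(-\Delta_x+q(x))a=O(|w|^3)$. Then
\[
(-\Delta_x+q)(aG)=\delta_y+\gamma,\qquad \gamma=a_0G-2\nabla_xa\cdot\nabla_xG .
\]
The functions $a_0N(w)$ and $\nabla_xa\cdot\nabla N(w)$ belong to $C^2(\overline D\times\overline D)$. Since $\nabla_xa=O(|w|)$, the bounds on $h$ give $|D^k\gamma|\le C\varrho^{-k}$ for $k=0,1,2$. Taking norms in $x$, we find
\[
\|\gamma\|_{L^\infty}+\|D_y\gamma\|_{L^{4/3}}\le C,\qquad \|\gamma\|_{C^{1/2}}+\|D_y\gamma\|_{L^4}+\|D_y^2\gamma\|_{L^{4/3}}\le Cd(y)^{-1/2}.
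\]
Now $G_q-aG=-(-\Delta+q)^{-1}\gamma(\cdot,y)$. The inverse is bounded from $C^{1/2}$ to $C^2(\overline D)$, from $L^4$ to $C^1(\overline D)$, and from $L^{4/3}$ to $C(\overline D)$. The lemma follows with $A=\sqrt{b(x)b(y)}\,a$.
\end{proof}

\subsection{Limiting behavior}

Assume from now on that the supports shrink to $x_0\in\mathcal Z$. We introduce coordinates in which translations preserve $\nu$. If $x_0\in D$, let $(y_1,y_2)=x-x_0$. If $x_0\in\partial D$, let $y_2=d(x)$, and let $y_1$ be the signed arclength from $x_0$ to the boundary point nearest to $x$. Write $d\nu=\varpi(y)\,dy$, so that $\varpi(0)=\beta$, and set
\[
z_1=\beta^{1/2}y_1,\qquad z_2=\beta^{-1/2}\int_0^{y_2}\varpi(y_1,t)\,dt .
\]
The inverse map $x=\Theta(z)$ is smooth on a disc or half-disc about $0$ and carries Lebesgue measure to $\nu$. After a rotation of the axes, $D\Theta(0)=\beta^{-1/2}\mathrm{Id}$. In case (N3), $\Theta$ is affine. A tilde denotes composition with $\Theta$ in each variable.

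Let $Z$ be the center of $\tilde\zeta$, and put $\xi(x)=\e^2\tilde\zeta(Z+\e x)$. Then $\xi^*=\rho_n$ and $\int x\xi=0$. Fix a disc $B$ about the origin such that $\xi$ and $\rho_n$ are supported in $\frac12B$. By Lemma \ref{loc}, $Z$ lies in an open convex set $\mathcal O$ of the following form: $\mathcal O=\{|z|<\delta_n\}$ with $\delta_n\to0$, intersected in case (N2) with $\{c<Lz_2<C\}$. For a rearrangement $\xi'$ of $\rho_n$ supported in $B$, and for $z\in\mathcal O$, the number
\[
\mathsf E(z,\xi')=\frac12\iint\tilde K(z+\e x,z+\e y)\,\xi'(x)\xi'(y)\,dx\,dy
\]
is the energy of an element of $\mathcal R_\e(\rho_n)$. Therefore
\begin{equation}\label{crit}
\nabla_z\mathsf E(Z,\xi)=0,\qquad \mathsf E(Z,\xi)\ge\mathsf E(Z,\rho_n).
\end{equation}
Finally, define
\[
\Gamma=\tilde A\,\Big(\frac L{2\pi}+\tilde h\Big)+\tilde S,\qquad k_z(x,y)=\tilde K(z+\e x,z+\e y)-\Gamma(z,z)-\frac{\beta\ln\beta}{4\pi}.
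\]

\begin{lemma}\label{red}
Let $(\gamma_1,\gamma_2)=(1,L)$ in cases {\rm(N1)} and {\rm(N2)}, and $(\gamma_1,\gamma_2)=(\e,1)$ in case {\rm(N3)}. Uniformly for $z\in\mathcal O$, for bounded $x,y$, and for $\xi'$ as above,
\begin{align}
k_z(x,y)&=\tilde b(z+\e x)N(x-y)+o(1),\label{k0}\\
|\nabla_zk_z(x,y)|&\le C\gamma_1\big(1+|N(x-y)|\big),\label{k1}\\
D_z^2\mathsf E(z,\xi')&\le-c\gamma_2\,\mathrm{Id}.\label{k2}
\end{align}
\end{lemma}

\begin{proof}
Let $\Pi(z,z')=\int_0^1D\Theta(z'+t(z-z'))\,dt$. With $\Gamma$, $\tilde A$ and $\Pi$ evaluated at $(z+\e x,z+\e y)$,
\[
\tilde K(z+\e x,z+\e y)=\Gamma+\tilde A\,N(x-y)+\tilde A\,N\Big(\Pi\frac{x-y}{|x-y|}\Big).
\]
The first two $z$-derivatives of the last two terms are $O(1+|N(x-y)|)$, and they vanish in case (N3). At the points in question, Lemma \ref{green} gives $|D\Gamma|\le CL$ and $|D^2\Gamma|\le CL^2$. In case (N3) both are bounded. Since $\tilde A=\tilde b(z+\e x)+O(\e|x-y|)$ and $\Pi\to\beta^{-1/2}\mathrm{Id}$, we obtain \eqref{k0} and \eqref{k1}.

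For \eqref{k2} it now suffices to show that $\mathcal H:=D_z^2[\Gamma(z+\e x,z+\e y)]\le-c\gamma_2\mathrm{Id}$. In case (N1), $\mathcal H=\frac L{2\pi}(\beta^{-1}D^2b(x_0)+o(1))$. In case (N3), $\mathcal H$ tends to the Hessian of $h(x,x)$ at $x_0$. In case (N2), $D^2\tilde S=O(L^{1/2})$ and $D^3(\Gamma-\tilde S)=O(L^3)$, so
\[
2\pi\mathcal H=D^2\big[\tilde b(z)(L+\ln z_2)\big]+O(L^{1/2}).
\]
Here $\partial_1^2\tilde b(0)<0$ and $z_2$ is comparable to $1/L$. Hence $\mathcal H_{11}\le-cL$, $|\mathcal H_{12}|\le CL$ and $\mathcal H_{22}\le-cL^2$. These bounds imply $\mathcal H\le-\frac c2L\,\mathrm{Id}$ for large $L$.
\end{proof}

\begin{lemma}\label{rate}
The center of $\zeta$ satisfies the estimates in Theorem \ref{T2}{\rm(ii)}.
\end{lemma}

\begin{proof}
The center is $\Theta(Z)+O(\e)$. By \eqref{crit} and \eqref{k1}, the gradient of $z\mapsto\Gamma(z,z)$ is bounded at $Z$. In case (N1) this gives $L\nabla\tilde b(Z)=O(1)$, so $Z=O(1/L)$. In case (N2), Lemma \ref{green} turns it into
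\[
(L+\ln Z_2)\,\partial_1\tilde b(Z)=O(1),\qquad (L+\ln Z_2)\,\partial_2\tilde b(Z)+\tilde b(Z)/Z_2=O(1).
\]
We know that $\partial_1\tilde b(0)=0$, $\partial_1^2\tilde b(0)<0$ and $Z_2=O(1/L)$. So the first relation gives $Z_1=O(1/L)$. The second gives $LZ_2\to\beta/|\partial_2\tilde b(0)|$. To conclude, note that $\partial_2\tilde b(0)=-\beta^{-1/2}\partial_{\mathbf n}b(x_0)$ and $d(\Theta(Z))=(\beta^{-1/2}+o(1))Z_2$.
\end{proof}

Let $u(x)=\int k_Z(x,y)\xi(y)\,dy$. It differs from $\K\zeta(\Theta(Z+\e x))$ by a constant. In the rest of this section $U=\beta N*\rho$. This function is radial, and $cr\le-U'(r)\le Cr$ on $\overline B$.

\begin{lemma}\label{C1}
The functions $u$ are bounded in $C^{1,1/2}(\overline B)$ and converge to $U$ in $C^1(\overline B)$.
\end{lemma}

\begin{proof}
Let $\xi_\infty$ be a weak-$*$ limit point of $\xi$. By \eqref{crit} and \eqref{k0}, $Q(\xi_\infty)\ge Q(\rho)$. Let $m_1(r)$ and $m_2(r)$ be the integrals of $\xi_\infty^*$ and $\rho$ over $B_r(0)$. The integral of $\xi$ over any set of area $\pi r^2$ is at most $\int_{B_r(0)}\rho_n$. Hence $m_1\le m_2$, with equality for large $r$. It follows that
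\[
Q(\rho)-Q(\xi_\infty^*)=\int_0^\infty\frac{m_2(r)^2-m_1(r)^2}{2\pi r}\,dr\ge0 .
\]
With \eqref{riesz} and $\int x\xi_\infty=0$, this forces $\xi_\infty=\xi_\infty^*=\rho$. By \eqref{k0}, $u\to U$ locally uniformly. Also $-\dv(\mathsf a\nabla u)=\xi$, where the matrices $\mathsf a$ tend to $\beta^{-1}\mathrm{Id}$ in $C^1_{\rm loc}$. Interior $W^{2,4}$ estimates finish the proof.
\end{proof}

Convergence in $C^1$ says nothing about the very small level sets near the top of $u$. They are controlled by the next lemma, in which monotonicity takes the place of a Dini condition on the vorticity.

\begin{lemma}\label{top}
Let $x_*$ be a maximum point of $u$ in $\overline B$. Then $x_*\to0$ and
\begin{equation}\label{star}
c|x-x_*|^2\le-(x-x_*)\cdot\nabla u(x)\le C|x-x_*|^2\qquad(x\in B).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{C1}, $x_*\to0$ and \eqref{star} holds outside any fixed disc about $x_*$. It remains to prove it in one such disc. Put $P=\Theta(Z+\e x_*)$ and
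\[
v(y)=\K\zeta(P)-\K\zeta(P+\e\beta^{-1/2}y).
\]
Then $u(x_*)-u(x_*+x)=v(\chi(x))$, where $\chi(0)=0$ and $D\chi\to\mathrm{Id}$ locally uniformly. Let $\lambda=\beta M$. It suffices to find a fixed $r_0>0$ such that
\begin{equation}\label{goal}
|\nabla v(y)-\lambda y/2|\le\lambda|y|/8\qquad(|y|\le r_0/2).
\end{equation}

We have $v(0)=0$ and $\nabla v(0)=0$, so $|\nabla v(y)|\le C|y|^{1/2}$ near $0$. The function $\psi=\K\zeta$ solves $-\Delta\psi+\nabla\ln b\cdot\nabla\psi=b^2\zeta$, and $\zeta$ is a nondecreasing function of $\psi$. Therefore
\[
\Delta v=\lambda_n-\omega(v)+O(\e|y|^{1/2}),\qquad\lambda_n=b(P)^2M_n/\beta\to\lambda,
\]
where $\omega=\omega_n\ge0$ is nondecreasing and $\omega(v)=\beta^{-1}b(P)^2(M_n-\e^2\zeta)$.

Let $\delta>0$ be small. For each fixed $s<M$, the area of $\{\xi>s\}$ is bounded below. By \eqref{levels} and Lemma \ref{C1}, this set contains a fixed disc about $0$. Since $M_n\to M$, we can choose $r_0=r_0(\delta)$ so that, on $B_{r_0}=B_{r_0}(0)$,
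\[
\omega(v)\le\delta\ \text{ a.e.},\qquad|\nabla U(y)+\lambda y/2|\le\delta|y| .
\]
Replace $\omega$ by $\min\{\omega,\delta\}$. In the rest of the proof $C_*$ denotes absolute constants, and $n$ is large depending only on $\delta$ and $r_0$.

Let $j=(\Delta v-\lambda_n)\mathbf 1_{B_{r_0}}$, so that $|j|\le2\delta$. The function $v-\lambda_n|y|^2/4+N*j$ is harmonic in $B_{r_0}$. Its gradient is at most $C_*\delta r_0$ there, because $\nabla v\to-\nabla U$ uniformly. So its Hessian is at most $C_*\delta$ in $B_{r_0/2}$, and
\begin{equation}\label{grad1}
|\nabla v(x)-\lambda x/2|\le C_*\delta|x|+|\nabla N*j(x)-\nabla N*j(0)|\qquad(|x|\le r_0/2).
\end{equation}

For $0<r\le r_0/2$ consider the property
\[
(\mathrm P_r)\qquad\lambda|y|^2/8\le v(y)\le\lambda|y|^2/2\quad\text{for }r\le|y|\le r_0 .
\]
It holds for $r=r_0/2$ by uniform convergence. Assume $(\mathrm P_r)$. Write $j=j_0+j_1$ with $j_0(y)=-\omega(\lambda|y|^2/8)\mathbf 1_{B_{r_0}}$. Since $j_0$ is radial, $|\nabla N*j_0(x)|\le\delta|x|/2$. We have $|j_1|\le3\delta$ everywhere, and for $r\le|y|\le r_0$,
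\[
|j_1(y)|\le\omega(\lambda|2y|^2/8)-\omega(\lambda|y|^2/8)+O(\e|y|^{1/2}).
\]
The integral of this difference against $d|y|/|y|$ telescopes and is at most $\delta\ln2$. Hence $\int_{|y|>r}|j_1(y)||y|^{-2}dy\le C_*\delta$, uniformly in $r$. Now use the identity
\[
|\nabla N(x-y)-\nabla N(-y)|=\frac{|x|}{2\pi|y||x-y|},
\]
and integrate separately over $|y|\le2|x|$, over $2|x|<|y|\le r$, and over the remaining region. With \eqref{grad1} this gives
\begin{equation}\label{grad2}
|\nabla v(x)-\lambda x/2|\le C_*\delta|x|\Big(1+\ln_+\frac r{|x|}\Big)\qquad(|x|\le r_0/2).
\end{equation}
Integration along rays yields $|v(x)-\lambda|x|^2/4|\le C_*\delta|x|^2$ for $r/2\le|x|\le r$. If $C_*\delta\le\lambda/8$, this proves $(\mathrm P_{r/2})$. By induction, \eqref{grad2} holds for arbitrarily small $r$, which gives \eqref{goal}.
\end{proof}

\subsection{Uniqueness}

\begin{lemma}\label{uniq}
Let $\zeta_n$ and $\hat\zeta_n$ be maximizers of $E$ on $\mathcal R_{\e_n}(\rho_n)$ whose supports shrink to the same point. Then $\zeta_n=\hat\zeta_n$ for large $n$.
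\end{lemma}

\begin{proof}
Suppose that they differ along a subsequence. Define $\hat Z,\hat\xi,\hat u$ from $\hat\zeta$, using common sets $B$ and $\mathcal O$. Put $\theta=\|u-\hat u\|_{L^\infty(B)}$.

\emph{Step 1: the centers.} By \eqref{k2}, \eqref{crit} and \eqref{k1},
\begin{align*}
c\gamma_2|Z-\hat Z|&\le|\nabla_z\mathsf E(Z,\xi)-\nabla_z\mathsf E(\hat Z,\xi)|\\
&=|\nabla_z\mathsf E(\hat Z,\hat\xi)-\nabla_z\mathsf E(\hat Z,\xi)|\le C\gamma_1\|\xi-\hat\xi\|_{L^1}.
\end{align*}
In the last step the contribution of $\Gamma(z,z)$ cancels, because $\xi$ and $\hat\xi$ have the same integral. Thus
\begin{equation}\label{centers}
|Z-\hat Z|=o(1)\|\xi-\hat\xi\|_{L^1}.
\end{equation}

\emph{Step 2: the level sets.} Let $0<s<M_n$. By \eqref{levels}, the sets $\{\xi>s\}$ and $\{\hat\xi>s\}$ agree up to null sets with
\[
\Omega_s=\{x\in B:u>t\},\qquad\hat\Omega_s=\{x\in B:\hat u>\hat t\,\}
\]
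for some $t$ and $\hat t$. Both lie in $\frac12B$, and both have area $\pi r_n(s)^2:=m(\{\rho_n>s\})>0$. If $\hat t>t+\theta$, then $\hat\Omega_s\subset\{u>\hat t-\theta\}$, and this set has smaller area than $\Omega_s$ because $u$ is continuous. This and the symmetric argument show that $|t-\hat t|\le\theta$. Hence
\[
\Omega_s\triangle\hat\Omega_s\subset\{x\in B:|u-t|\le2\theta\}.
\]
In polar coordinates about $x_*$, \eqref{star} gives $-\partial_ru\ge cr$. So for every sector $\Sigma$ with vertex $x_*$ and opening $\vartheta\le2\pi$,
\begin{equation}\label{sector}
m\big(\Sigma\cap(\Omega_s\triangle\hat\Omega_s)\big)\le C\vartheta\,\theta .
\end{equation}
Integrating in $s$ gives $\|\xi-\hat\xi\|_{L^1}\le C\theta$. By \eqref{centers} and $\zeta\ne\hat\zeta$, it follows that $\theta>0$. Define
\[
w_s=\frac{\mathbf 1_{\Omega_s}-\mathbf 1_{\hat\Omega_s}}\theta,\qquad w=\frac{\xi-\hat\xi}\theta=\int_0^{M_n}w_s\,ds,\qquad\phi_n=\frac{u-\hat u}\theta .
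\]
Then $\int w_s=0$, $\|w_s\|_{L^1}\le C$ and $\int x\,w=0$.

\emph{Step 3: compactness.} Fix $s$ and let $l^2=u(x_*)-t+2\theta$, $l>0$. By \eqref{star}, $u(x_*)-u(x)$ is comparable to $|x-x_*|^2$. So $\Omega_s\cup\hat\Omega_s\subset B_{Cl}(x_*)$, and $l\ge cr_n(s)$. We claim that
\begin{equation}\label{growth}
\int_{B_r(x)}|w_s|\le Cr/l\qquad\text{for all }x\in\R^2,\ r>0 .
\end{equation}
Only small values of $r/l$ need proof. If $\theta\ge l^2/8$, the claim follows from $|w_s|\le8/l^2$. Otherwise $u(x_*)-u\ge l^2-4\theta\ge l^2/2$ wherever $w_s\ne0$, so $w_s$ vanishes on $B_{cl}(x_*)$. A small disc of radius $r$ that meets its support then lies in a sector of opening $Cr/l$, and \eqref{sector} applies.

Rescale by $l$ and use \eqref{growth}, $\int w_s=0$, and the elementary inequality $|\ln a-\ln a'|\le C|a-a'|^{1/2}\min\{a,a'\}^{-1/2}$. We obtain
\[
|N*w_s|\le C,\qquad|N*w_s(x)-N*w_s(x')|\le C\big(|x-x'|/l\big)^{1/2}.
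\]
For fixed $\delta>0$, the radii $r_n(s)$ with $s\le M-\delta$ are bounded below. The remaining values of $s$ fill an interval of length $\delta+o(1)$, by \eqref{prof}. Hence $N*w$ is uniformly bounded, and for large $n$
\[
|N*w(x)-N*w(x')|\le C_\delta|x-x'|^{1/2}+C\delta .
\]
By \eqref{k0}, \eqref{k1} and \eqref{centers}, uniformly on $B$,
\begin{equation}\label{phin}
\phi_n=\int k_Z(\cdot,y)w(y)\,dy+\frac1\theta\int(k_Z-k_{\hat Z})(\cdot,y)\hat\xi(y)\,dy=\beta N*w+o(1).
\end{equation}
By the Arzel\`a--Ascoli theorem, a subsequence of $\phi_n$ converges uniformly to some $\phi\in C(\overline B)$ with $\|\phi\|_\infty=1$. Its Fourier coefficients are
\[
a_k(r)=\frac1{2\pi}\int_0^{2\pi}\phi(re^{i\vartheta})e^{-ik\vartheta}\,d\vartheta .
\]

\emph{Step 4: the limit of $w$.} For $0<s<M$ define $r_s>0$ by $\pi r_s^2=m(\{\rho>s\})$. For all but countably many $s$ we have $r_n(s)\to r_s$. Fix such an $s$. By Lemma \ref{C1}, $t$ and $\hat t$ tend to $U(r_s)$. Since $U'(r_s)<0$, the boundaries of $\Omega_s$ and $\hat\Omega_s$ are polar graphs $r=\mathsf r(\vartheta)$ and $r=\hat{\mathsf r}(\vartheta)$ about the origin, and both converge uniformly to $r_s$. We have
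\[
u(\hat{\mathsf r}e^{i\vartheta})-u(\mathsf re^{i\vartheta})=\theta\phi_n(\hat{\mathsf r}e^{i\vartheta})+\hat t-t .
\]
The mean value theorem then gives, uniformly in $\vartheta$,
\[
\frac{\mathsf r-\hat{\mathsf r}}\theta=\frac{\phi(r_se^{i\vartheta})-(t-\hat t)/\theta}{|U'(r_s)|}+o(1).
\]
The two areas are equal, so $(t-\hat t)/\theta\to a_0(r_s)$. By dominated convergence in $s$, for every continuous function $\chi$,
\begin{equation}\label{wlim}
\lim\int\chi w=\int_0^M\frac{r_s}{|U'(r_s)|}\int_0^{2\pi}\chi(r_se^{i\vartheta})\big(\phi(r_se^{i\vartheta})-a_0(r_s)\big)\,d\vartheta\,ds .
\end{equation}

\emph{Step 5: the limit vanishes.} Fix $r>0$ and write $y=|y|e^{i\vartheta'}$. The $k$-th Fourier coefficient of $\vartheta\mapsto N(re^{i\vartheta}-y)$ is a continuous function of $y$. It is radial for $k=0$, and for $k\ge1$ it equals
\[
\frac{q(r,|y|)^k}{4\pi k}e^{-ik\vartheta'},\qquad q(r,r'):=\frac{\min\{r,r'\}}{\max\{r,r'\}} .
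\]
Put $v_k(s)=a_k(r_s)/|U'(r_s)|$. From \eqref{phin} and \eqref{wlim} we get $a_0\equiv0$ and
\begin{equation}\label{modes}
a_k(r)=\frac\beta{2k}\int_0^Mq(r,r_{s'})^k\,r_{s'}v_k(s')\,ds'\qquad(k\ge1).
\end{equation}
Let $J(s,s')=\frac\beta2\min\{r_s,r_{s'}\}^2$, which is symmetric and positive. By the layer cake formula,
\[
r_s|U'(r_s)|=\frac\beta{2\pi}\int_{B_{r_s}(0)}\rho=\int_0^MJ(s,s')\,ds' .
\]
So \eqref{modes} at $r=r_s$, multiplied by $r_s$, becomes
\[
v_k(s)\int_0^MJ(s,s')\,ds'=\frac1k\int_0^MJ(s,s')\,q(r_s,r_{s'})^{k-1}v_k(s')\,ds' .
\]
Multiply by $\overline{v_k(s)}$ and integrate. All integrals converge, since $|v_k(s)|\le C/r_s$. The Cauchy--Schwarz inequality gives
\[
\iint J(s,s')|v_k(s)|^2\,ds\,ds'\le\frac1k\iint J(s,s')|v_k(s)|^2\,ds\,ds',
\]
so $v_k=0$ a.e.\ for $k\ge2$. For $k=1$ we get $\iint J(s,s')|v_1(s)-v_1(s')|^2\,ds\,ds'=0$, so $v_1$ is constant a.e. Take $\chi(x)=x_1-ix_2$ in \eqref{wlim}. Since $\int x\,w=0$, we find $\int_0^Mr_s^2v_1(s)\,ds=0$, and hence $v_1=0$.

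By \eqref{modes}, $a_k\equiv0$ for all $k\ge0$. As $\phi$ is real, $\phi=0$. This contradicts $\|\phi\|_\infty=1$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}
If one of the assertions failed, it would fail along a sequence $\e_n\to0$. Condition \eqref{prof} holds with $\rho_n=\rho$. By Lemma \ref{loc} we may pass to a subsequence along which the supports of the maximizers in question shrink to points of $\mathcal Z$. Lemma \ref{uniq} then rules out a failure of (i), and Lemma \ref{rate} rules out a failure of (ii).
\end{proof}

\section{Proof of Theorem \ref{T3}}

We use the following known facts, with norms taken in $L^p(D,\nu)$, $1<p<\infty$.
\begin{itemize}
\item In a smooth lake with $\min b>0$, each bounded initial vorticity generates a unique bounded weak solution of \eqref{vort}. It belongs to $C([0,\infty);L^p)$, conserves $E$, and stays in the rearrangement class of its initial value. See \cite{LOT}, and \cite[Lemma 4.2]{CZZ} for this formulation.
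\item The weak closure of a rearrangement class $\mathcal R$ is convex and weakly compact, and $\mathcal R$ is its set of extreme points. The distance from a function to $\mathcal R$ depends only on the distribution of that function. See \cite{Bu1,Bu2}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T3}]
Consider case (b), and take a sequence $\e_n\to0$ along which property (iv) holds. Let $\rho_n$ be the profile for which $\zeta^{\e_n}\in\mathcal R_{\e_n}(\rho_n)$, and let $\xi^{\e_n}=\e_n^2\zeta^{\e_n}(X^{\e_n}+\e_n\,\cdot)$. Uniformly in $s>0$,
\[
m(\{\rho_n>s\})=(\beta+o(1))\,m(\{\xi^{\e_n}>s\}).
\]
So the $\rho_n$ are supported in a common disc and converge in $L^1$ to $\rho=f(U(\cdot/\sqrt\beta))$. Since $f$ is continuous at $U(0)>0$,
\[
\|\rho_n\|_\infty=f(\max\psi^{\e_n})\to f(U(0))=\|\rho\|_\infty .
\]
Thus every sequence $\e\to0$ has a subsequence satisfying \eqref{prof}. The proof of Theorem \ref{T2} therefore applies to the rearrangement classes of the $\zeta^\e$.

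In both cases, then, for small $\e$ the function $\zeta^\e$ is one of finitely many maximizers of $E$ on its class $\mathcal R$. It is steady because it is a monotone function of $\K\zeta^\e$. We conclude with Burton's argument \cite{Bu3}. A weak limit of a maximizing sequence in $\mathcal R$ maximizes the strictly convex functional $E$ on the weak closure of $\mathcal R$. It is therefore an extreme point, and so lies in $\mathcal R$. The norms agree, so the convergence is strong.

Suppose that stability fails for some $\eta$. We may take $\eta$ smaller than the distance from $\zeta^\e$ to any other maximizer. By continuity in time there are solutions $\zeta_j$ and times $t_j$ with
\[
\|\zeta_j(0)-\zeta^\e\|\to0,\qquad\|\zeta_j(t_j)-\zeta^\e\|=\eta .
\]
Since $\zeta_j(t_j)$ is a rearrangement of $\zeta_j(0)$, there are $\zeta_j'\in\mathcal R$ with $\|\zeta_j'-\zeta_j(t_j)\|\to0$. The energy is conserved and is Lipschitz on bounded subsets of $L^p$, so $E(\zeta_j')\to E(\zeta^\e)$. A subsequence of $\zeta_j'$ therefore converges to a maximizer at distance exactly $\eta$ from $\zeta^\e$. This contradicts the choice of $\eta$.
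\end{proof}

The solutions of \cite{CZZ} maximize $\mathcal E$ on $\mathcal A_\e$ for a fixed truncation level which they do not reach. Lemmas \ref{EL}--\ref{shape} hold for every truncation level. Hence these solutions have properties (i)--(iv) of Theorem \ref{T1}, and Theorem \ref{T3}(b) applies to them in every nondegenerate lake.

\end{document}
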